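# Graph Isomorphism has no One-Pass Semi-Streaming Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the space needed to decide whether two $n$-vertex graphs are isomorphic when their edges arrive in one stream. Chen, Cheung, Hsiang and Tsai recently gave a randomized one-pass algorithm using $O(n^{3/2}\log n)$ bits. The known randomized lower bound is $\Omega(n\log n)$, which leaves open whether near-linear space suffices. We show that it does not: every randomized one-pass algorithm needs $\Omega(n^{5/4})$ bits. This holds without edge deletions, and already for bipartite, split, or co-bipartite graphs. As a consequence we obtain a dichotomy for one forbidden induced subgraph $F$. If $F$ is an induced subgraph of $P_4$, then $O(n\log n)$ bits suffice, and otherwise $\Omega(n^{5/4})$ bits are necessary.

## 1 Introduction

In the streaming version of Graph Isomorphism, the edges of two simple graphs $G_1$ and $G_2$ on $n$ vertices arrive in an arbitrary interleaved order. An algorithm reads them once and must then decide whether $G_1\cong G_2$. Only its memory is restricted. It is a *semi-streaming* algorithm if it uses $n\,\mathrm{polylog}(n)$ bits [9].

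Two simple cases suggest that such an algorithm might exist. Suppose first that $G_2$ is available in read-only memory. One can then compare a fingerprint of $G_1$ with those of all $n!$ relabelings of $G_2$, and $O(n\log n)$ bits suffice [12].

Suppose next that one party holds $G_1$ and another holds $G_2$. They can compare hashes of canonical forms, exchanging only $O(\log n)$ bits [13]. So the obvious way of splitting the input between two parties gives no useful lower bound. In a stream, however, neither graph is ever available as a whole. This leads to the question: *Is there a randomized one-pass semi-streaming algorithm for Graph Isomorphism?*

**Related work.** Graph Isomorphism is solvable in quasipolynomial time [2]. For graphs excluding one induced subgraph $F$, it is solvable in polynomial time if $F$ is an induced subgraph of the path $P_4$, and is as hard as the general problem otherwise [5].

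The closest earlier work is by Chen, Cheung, Hsiang and Tsai [7]. They show that deterministic streaming algorithms need $\Omega(n^2)$ bits, while a randomized one-pass algorithm needs only $O(n^{3/2}\log n)$ bits, even if edges may be deleted. They also note a randomized lower bound of $\Omega(n\log n)$, which comes from connectivity of 2-regular graphs. To our knowledge no larger randomized lower bound was known.

Our proof uses the Fourier analysis of the Hidden Matching problem [3], due to Gavinsky et al. [11] and, for perfect matchings, to Verbin and Yu [15]. It also uses chain-rule arguments that are standard in information complexity [4]. Encoding bits by pairs of vertices that can be swapped is familiar from Cai, Fürer and Immerman [6].

**Main result.** We answer the question negatively. Every randomized one-pass algorithm needs $\Omega(n^{5/4})$ bits, even on insertion-only streams (Theorem 1). For one forbidden induced subgraph, the boundary for semi-streaming algorithms is the same as the one in [5] (Theorem 2). We do not determine the exact exponent for general graphs, which now lies between $5/4$ and $3/2$.

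**Technical contribution.** We embed $\Theta(n)$ Hidden Matching instances, each of size $\Theta(\sqrt n)$, into the rows of a pair of adjacency matrices. One such instance needs about $n^{1/4}$ bits. The difficulty is that all instances share one vertex bijection, so their costs do not simply add up.

Indeed, an algorithm can store $G_1w$ and $u^{\mathsf T}G_2$ for random vectors $u$ and $w$. For any permutation matrix $P$ named later, it can then compare $u^{\mathsf T}PG_1w$ with $u^{\mathsf T}G_2Pw$, as in Freivalds' test [10]. This detects a change in any one row when all other rows are understood. An argument that looks at just one row must therefore fail.

We overcome this with two further kinds of rows. *Dense rows* contain so many entries unknown to the receiver that a short message says little about any small additional region (Section 4). A few *reserve rows* can therefore be withheld from the receiver at little cost. Once they are withheld, tests of the above kind no longer help, and the instances can be treated one at a time (Section 5).

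## 2 Preliminaries

A stream contains every edge of $G_1$ and $G_2$ exactly once, marked with the graph it belongs to. An algorithm must be correct with probability at least $2/3$ on every fixed stream. In the lower bound it may use unlimited time and a random string for free.

A graph is *bipartite*, *split*, or *co-bipartite* if its vertices can be partitioned into two independent sets, an independent set and a clique, or two cliques, respectively. It is *$F$-free* if it has no induced subgraph isomorphic to $F$.

Logarithms are binary. We write $\mathsf H$ for entropy, $\mathsf I$ for mutual information, $h$ for the binary entropy function, and $\mathrm{TV}$ for total variation distance.

**Proposition 1.** *Let $M$ and $T$ be discrete random variables.*

1. *If $Y$ and $Y'$ are independent given $T$, then $\mathsf I(M;Y\mid T)\le \mathsf I(M;Y\mid T,Y')$.*

2. *If $Y_1,\dots,Y_t$ are independent given $T$, then*
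$$\sum_i \mathsf I(M;Y_i\mid T)\le \mathsf I(M;Y_1,\dots,Y_t\mid T)\le \sum_i \mathsf I\big(M;Y_i\mid T,(Y_l)_{l\ne i}\big).$$

3. *Let $Y$ be uniform on a finite $\mathbb F_2$-vector space and independent of $T$. For a subspace $K$ put $\varphi(K)=\mathsf I(M;Y\mid T,Y+K)$, where $Y+K$ is the coset of $Y$. Then*
$$\mathsf I(M;Y\mid T)\le \operatorname{codim}(K_1+\dots+K_t)+\sum_i\varphi(K_i).$$

4. *If $\xi$ is a uniform bit, then $\mathsf I(\xi;M)$ is at most the total variation distance between the laws of $M$ given $\xi=0$ and given $\xi=1$.*

*Proof.* Part 1 holds because $\mathsf I(M;Y\mid T,Y')=\mathsf I(M,Y';Y\mid T)$. Part 2 follows from Part 1 and the chain rule.

For Part 3, choose coordinates $Y=(Y_0,Y_1,Y_2,Y_{12})$ such that $K_i$ is the span of the coordinates $(Y_i,Y_{12})$ for $i=1,2$. Then
$$\varphi(K_1+K_2)=\mathsf I(M;Y_2\mid T,Y_0)+\varphi(K_1)\le\varphi(K_2)+\varphi(K_1)$$
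by Part 1. Now use induction and $\mathsf H(Y+K)=\operatorname{codim}K$.

Part 4 follows by applying $1-h(p)\le|2p-1|$ to the posterior probability of $\xi=0$. □

## 3 Hard instances

We define a one-way communication problem on matrices and then translate it into graphs.

### 3.1 A communication problem

Fix $\varepsilon=1/200$. Let $N$ be sufficiently large, let $m=N/\varepsilon$, and let $b$ be the largest even integer with $b\le\varepsilon\sqrt N$.

We consider matrices over $\mathbb F_2$ with column set $[N]$ and row set $\Omega=J\mathbin{\dot\cup}D\mathbin{\dot\cup}R$. There are $m$ *query rows* $J$, $m$ *dense rows* $D$, and $b-1$ *reserve rows* $R$. Elements of $\Omega\times[N]$ are called *cells*. The restriction of a matrix $Y$ to a set $Q$ of cells is $Y[Q]$.

Let $\Gamma$ be the group acting on such matrices that is generated by permuting rows, permuting columns, complementing a row, and complementing a column. The group $\Gamma^2$ acts componentwise on pairs of matrices.

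**Definition 1.** Choose independently and uniformly a pair of matrices $X=(A,B)$, an element $\rho\in\Gamma^2$, and a vector $x\in\mathbb F_2^J$. Put $Z=A+B$. The set $\Sigma$ of *hidden cells* is chosen as follows.

1. In a dense row, all cells with $Z=0$ are hidden.
2. In a query row $j$, a uniformly random set of $b$ cells with $Z=x_j$ is hidden, independently for each row. If there are fewer than $b$ such cells, none is hidden.
3. In a reserve row, no cell is hidden.

Alice receives $\rho X$. Bob receives the *view* $V$, consisting of $\rho$, $\Sigma$, and the entries of $A$ and $B$ outside $\Sigma$.

A *protocol of size $s$* consists of a message $M=M(\rho X)$ taking at most $2^s$ values, and guesses $\hat x_j(M,V)$ for $j\in J$. Its *error* is the probability that $\hat x_j\ne x_j$ for a uniformly random $j$.

### 3.2 Bipartite, split, and co-bipartite graphs

**Lemma 1.** *Let $n$ be sufficiently large and $N=\lfloor n/2000\rfloor$. Suppose that an $s$-bit one-pass algorithm decides isomorphism of $n$-vertex bipartite graphs, or of split graphs, or of co-bipartite graphs. Then there is a protocol of size $s$ with error at most $0.35$.*

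*Proof.* For a matrix $Y$, let $\mathrm{Gr}(Y)$ have left vertices $(i,\alpha)\in\Omega\times\mathbb F_2$ and right vertices $(c,\beta)\in[N]\times\mathbb F_2$. These are adjacent if $\alpha+\beta=Y[i,c]$. Thus each cell contributes one of the two perfect matchings of a $K_{2,2}$. Each $\gamma\in\Gamma$ is realized by a side-preserving relabeling that turns $\mathrm{Gr}(Y)$ into $\mathrm{Gr}(\gamma Y)$ for all $Y$.

Alice inserts the graphs of her two matrices into $G_1$ and $G_2$, and sends the memory state. Bob knows $\rho$, so we describe his edges in the labeling in which the graphs are $\mathrm{Gr}(A)$ and $\mathrm{Gr}(B)$. To guess $x_j$ he continues the stream as follows.

1. For every cell outside $\Sigma$, he inserts in each graph the two missing edges of its $K_{2,2}$. He can do so because he knows both entries.
2. He takes a new right vertex $z$ and joins it to $(j,0)$ in both graphs. There are now $w=2N+1$ right vertices, which he numbers in the same way in both graphs.
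3. He regards all unused vertices as additional left vertices, in a fixed order. He joins the $t$-th right vertex to an initial segment of them, so that its degree becomes $2|\Omega|+t$.
4. In the split case he makes the right side a clique. In the co-bipartite case he makes both sides cliques.

Before Step 3, each right vertex has the same degree in both graphs, and Bob can compute it from $\Sigma$. There are enough unused vertices, since $|\Omega|\le401N$ and hence $n\ge4|\Omega|+2w$.

The right vertices end up with pairwise distinct degrees, which also differ from all left degrees. In the bipartite and split cases, left degrees are at most $w<2|\Omega|$. In the co-bipartite case, they are at least $n-w-1$, while right degrees are less than $2|\Omega|+2w$. Hence every isomorphism fixes each right vertex. So $G_1\cong G_2$ exactly when the left vertices have the same multiset of right neighborhoods in both graphs.

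After Step 1 these multisets agree. This is witnessed by the map $(i,\alpha)\mapsto(i,\alpha+x_i)$, where $x_i=0$ for $i\notin J$. Step 3 adds the same neighborhoods in both graphs. Thus the final graphs are isomorphic exactly when $(j,0)$ has the same right neighbors in both. If row $j$ has a hidden cell, this is equivalent to $x_j=0$.

Row $j$ has a hidden cell with probability $1-o(1)$. Bob therefore errs with probability at most $1/3+o(1)$. We fix the algorithm's random string by averaging. □

## 4 Structural results on short messages

Fix a protocol of size $s$. We repeatedly use the following *symmetry*. For each $\gamma\in\Gamma^2$, the pairs $(\rho,X)$ and $(\rho\gamma^{-1},\gamma X)$ have the same law and produce the same message. Consequently, an entropy or mutual information involving $M$ and functions of $X$, conditioned on $\rho$, is unchanged when these functions are applied to $\gamma X$ instead.

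**Definition 2.** For disjoint sets $U$ and $Q$ of cells, let $T(U,Q)$ consist of $\rho$, the entries of $A$ and $B$ outside $U\cup Q$, and the *integer* differences $A[e]-B[e]\in\{-1,0,1\}$ for $e\in U$.

Note that $X[Q]$ is uniform and independent of $T(U,Q)$. On a cell of $U$, the difference reveals both entries if they differ, and otherwise only that they are equal. This is exactly what Bob learns in a dense row.

We call sets of cells *parallel* if they are distinct full rows, or if they are $b\times b$ submatrices with pairwise disjoint row sets and pairwise disjoint column sets. In either case, every permutation of these sets is induced by permuting rows and columns.

**Lemma 2.** *Let $U_0,\dots,U_L$ be parallel, and let $U=U_1\cup\dots\cup U_L$. Then*
$$\mathsf I\big(M;A[U_0]\mid T(U,U_0),Z[U_0]\big)\le \frac{2s}{L+1}.$$

*Proof.* Let $W$ be a union of $t$ of the sets, and put $f_t=\mathsf H(M\mid T(W,\emptyset))$. By symmetry this depends only on $t$. We have $f_0=0$ and $f_{L+1}\le s$. If $U'$ is one of the sets not contained in $W$, then
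$$f_{t+1}-f_t=\mathsf I\big(M;X[U']\mid T(W\cup U',\emptyset)\big).$$

Given $T(W\cup U',\emptyset)$, the restrictions of $X$ to the different sets are independent. By Proposition 1(1), disclosing one of the sets in $W$ can only increase the right-hand side. Doing so turns it into $f_t-f_{t-1}$. The increments are thus non-increasing, and the last is at most $s/(L+1)$.

For $\zeta\in\mathbb F_2$, let $g_\zeta$ be the restriction of $A$ to those cells of $U_0$ where $Z=\zeta$. Taking $U'=U_0$ in the last increment gives
$$\mathsf I\big(M;g_0\mid T(U,U_0),Z[U_0],g_1\big)\le \frac{s}{L+1}.$$

Now complement, in $B$, all rows that meet $U_0$. These rows avoid $U$, so this merely recodes $T(U,U_0)$. It exchanges $g_0$ and $g_1$. By symmetry the same bound holds with their roles exchanged. They are independent given $T(U,U_0)$ and $Z[U_0]$, so Proposition 1(2) completes the proof. □

Lemma 2 concerns flipping an entry of $A$ together with the corresponding entry of $B$. By symmetry we can also pair the entries differently. Combining several pairings gives almost all flips.

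For a bijection $\theta$ between two subsets of $Q$, let $K_\theta\le\mathbb F_2^Q\times\mathbb F_2^Q$ be spanned by the vectors $(1_e,1_{\theta(e)})$. We apply Proposition 1(3) with $Y=X[Q]$ and $T=T(U,Q)$. If $\theta$ is the identity on $U_0\subseteq Q$, then $\varphi(K_\theta)$ is precisely the quantity bounded in Lemma 2.

**Lemma 3.** *Let $Q=R\times[N]$ and $U=D\times[N]$. Then*
$$\mathsf I\big(M;X[Q]\mid T(U,Q)\big)\le N+\frac{4bs}{m}.$$

*Proof.* For $i,i'\in R$, let $\theta_{ii'}$ send $(i,c)$ to $(i',c)$ for every column $c$. Applying Lemma 2 to row $i$ and the $m$ dense rows gives $\varphi(K_{\theta_{ii}})\le2s/m$. Exchanging rows $i$ and $i'$ of $B$ leaves $T(U,Q)$ unchanged. Hence the same bound holds for $\theta_{ii'}$.

Choose $2|R|-1$ pairs $(i,i')$ that form a spanning tree of the complete bipartite graph on two copies of $R$. The corresponding subspaces together span all vectors whose total weight in each column is even. This space has codimension $N$. The claim follows from Proposition 1(3). □

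**Lemma 4.** *Let $j\in J$, let $C$ be a set of $b$ columns, and let $Q=(R\cup\{j\})\times C$. There is a set $U\subseteq D\times([N]\setminus C)$ such that*
$$\mathsf I\big(M;X[\{j\}\times C]\mid T(U,Q)\big)\le \frac{12s}{N}+1.$$

*Proof.* The set $Q$ is a $b\times b$ submatrix. Put $L=\lfloor N/b\rfloor-1$. Choose submatrices $U_1,\dots,U_L$ in the dense rows such that $Q,U_1,\dots,U_L$ are parallel, and let $U$ be the union of $U_1,\dots,U_L$.

Consider three permutations $\theta$ of $Q$: the identity, a cyclic shift of its rows, and a cyclic shift of its columns. Applying either shift to $B$ fixes every cell of $U$ and merely recodes $T(U,Q)$. By Lemma 2 and symmetry, all three satisfy
$$\varphi(K_\theta)\le \frac{2s}{L+1}\le \frac{4bs}{N}.$$

The three pairings form a connected graph on the $2b^2$ entries of $X[Q]$. Their subspaces therefore span all vectors of even weight. Proposition 1(3) gives
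$$\mathsf I\big(M;X[Q]\mid T(U,Q)\big)\le \frac{12bs}{N}+1.$$

The $b$ rows of $X[Q]$ are independent given $T(U,Q)$, and by symmetry each has the same conditional mutual information with $M$. By Proposition 1(2), each has at most a $1/b$ fraction of this bound. □

## 5 The lower bound

We need the following form of the Hidden Matching bound of [11, 15]. Appendix A contains a proof.

**Lemma 5.** *Let $b$ be even, and let $\Delta\ge1$ be an integer with $8\Delta^2\le b$. Let $(a,a')\in\mathbb F_2^b\times\mathbb F_2^b$ have a distribution with entropy $2b-\kappa$. For a permutation $\tau$ of $[b]$, put $z^\tau=(a_c+a'_{\tau(c)})_{c\in[b]}$. Then, for uniformly random $\tau$,*
$$\mathbb E_\tau\,\mathrm{TV}(z^\tau,\,z^\tau+\mathbf 1)\le \frac{5\Delta}{\sqrt b}+\frac{\kappa+1}{\Delta},$$
*where $\mathbf 1$ is the all-ones vector.*

Let $V^-$ be Bob's view with the entries of the reserve rows removed. Write $x_{-j}$ for $x$ without its coordinate $j$.

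**Lemma 6.** *For $\Delta$ as in Lemma 5 and every $j\in J$,*
$$\mathsf I(x_j;M,V^-,x_{-j})\le \frac{2b}{\sqrt N}+\frac{5\Delta}{\sqrt b}+\frac{12s/N+2}{\Delta}.$$

*Proof.* By Proposition 1(4), it suffices to bound the distance between the laws of $(M,V^-,x_{-j})$ given $x_j=0$ and given $x_j=1$. Fix $x_j=\xi$. We proceed in three steps.

*Choosing the hidden cells first.* We modify the experiment. First choose a uniform set $C$ of $b$ columns. Then choose $X$ uniformly subject to $Z[j,c]=\xi$ for all $c\in C$, and hide these cells in row $j$. Everything else is generated as before.

Given $X$, the set $C$ is still uniform among the admissible sets. Only the law of $X$ has changed. Its density with respect to the uniform law is$$\Lambda(X)=2^b\Pr_C\big[Z[j,c]=\xi\text{ for all }c\in C\big].$$
For independent $C$ and $C'$ we have
$$\mathbb E\Lambda^2=\mathbb E\,2^{|C\cap C'|}\le\sum_{t=0}^b\binom bt\Big(\frac bN\Big)^t\le e^{b^2/N}.$$
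The modification therefore changes the experiment by at most $\frac12\sqrt{e^{b^2/N}-1}\le b/\sqrt N$ in total variation. The two values of $\xi$ account for the first term of the bound.

*Disclosing more.* Fix $C$, and take $U$ and $Q$ from Lemma 4. Write $T(U,Q)=(\rho,t(X))$.

From this information one can generate $(V^-,x_{-j})$ with fresh randomness. All differences in the dense rows are determined. The other query rows are known completely, and row $j$ is known outside $C$. So it suffices to bound, for each $C$, the distance between the two laws of $(M,\rho,t(X))$.

*Reducing to Hidden Matching.* Choose a permutation $\tau$ of $C$ and a vector $y\in\mathbb F_2^C$ uniformly and independently. Let $\delta\in\Gamma^2$ leave $A$ unchanged, add $y_c$ to every entry in column $c\in C$ of $B$, and move this column to position $\tau(c)$. Put
$$\tilde X=(\tilde A,\tilde B)=\delta X,\qquad \tilde\rho=\rho\delta^{-1}.$$
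Then $M=M(\tilde\rho\tilde X)$, and $\tilde\rho$ is uniform and independent of $(\tilde X,\tau,y)$.

Given $\tau$ and $y$, the pair $\tilde X$ is uniform subject to
$$y_c=\tilde A[j,c]+\tilde B[j,\tau(c)]+\xi\qquad(c\in C).\tag{1}$$
Since $y$ is uniform, $\tilde X$ is in fact uniform and independent of $\tau$, and $y$ is determined by (1).

The map $\delta$ preserves $Q$ and fixes every cell of $U$. Hence $(M,\rho,t(X))$ is a function of $\tau$, $y$, and
$$O=(M,\tilde\rho,t(\tilde X)).$$
The law of $(O,\tau)$ does not depend on $\xi$.

Condition on $O$, and let $2b-\kappa_O$ be the entropy of $\tilde X[\{j\}\times C]$ under this conditioning. The pair $(\tilde\rho,\tilde X)$ has the law of $(\rho,X)$ in Definition 1. Lemma 4 therefore gives $\mathbb E\kappa_O\le12s/N+1$.

The permutation $\tau$ is independent of $(O,\tilde X)$. By (1), the vector $y$ equals $z^\tau+\xi\mathbf 1$ in the notation of Lemma 5. Applying that lemma and averaging over $O$ gives the other two terms. □

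**Theorem 1.** *Every randomized one-pass algorithm for Graph Isomorphism on insertion-only streams uses $\Omega(n^{5/4})$ bits. This remains true if both graphs are promised to be bipartite, or split, or co-bipartite.*

*Proof.* By Lemma 1, it suffices to rule out a protocol of size $s\le\varepsilon^{5/2}N^{5/4}/24$ with error at most $0.35$. Suppose there is one. The bits of $x$ are independent, so Proposition 1(2), Fano's inequality, and the concavity of $h$ give
$$\mathsf I(x;M,V)\ge\sum_{j\in J}\mathsf I(x_j;M,V)\ge(1-h(0.35))\,m>0.06\,m.\tag{2}$$

For an upper bound, write $X_R=X[R\times[N]]$. Then
$$\mathsf I(x;M,V)=\mathsf I(x;M,V^-)+\mathsf I(x;X_R\mid M,V^-).$$

Put $\Delta=\lfloor\varepsilon\sqrt b\rfloor=(1-o(1))\varepsilon^{3/2}N^{1/4}$. For large $N$, the three terms in Lemma 6 are at most $2\varepsilon$, $5\varepsilon$, and $\varepsilon$. By Proposition 1(2),
$$\mathsf I(x;M,V^-)\le\sum_{j\in J}\mathsf I(x_j;M,V^-,x_{-j})\le8\varepsilon m.$$

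Next, $X_R$ is independent of $(V^-,x,X[J\times[N]])$. With $U$ and $Q$ as in Lemma 3, we obtain
$$
\begin{aligned}
\mathsf I(x;X_R\mid M,V^-)&\le \mathsf I(M;X_R\mid V^-,x)\\
&\le \mathsf I\big(M;X_R\mid V^-,x,X[J\times[N]]\big)\\
&=\mathsf I\big(M;X_R\mid T(U,Q)\big)\le N+\frac{4bs}{m}.
\end{aligned}
$$
The equality holds because the conditioning consists of $T(U,Q)$ together with $x$ and the hidden cells of the query rows. The latter two are generated from $T(U,Q)$ with fresh randomness.

Since $N=\varepsilon m$ and $bs/m=O(N^{3/4})$, the last bound is at most $2\varepsilon m$. Altogether $\mathsf I(x;M,V)\le10\varepsilon m=0.05\,m$, contradicting (2). □

A hereditary class that contains none of the three classes in Theorem 1 has only $2^{o(n^2)}$ labeled graphs on $n$ vertices [1]. The lower bound thus applies to every hereditary class with $2^{\Omega(n^2)}$ such graphs. For one forbidden induced subgraph we obtain a dichotomy.

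**Theorem 2.** *Let $F$ be a graph. If $F$ is an induced subgraph of $P_4$, then isomorphism of $F$-free graphs can be decided by a randomized one-pass algorithm with $O(n\log n)$ bits. Otherwise every such algorithm needs $\Omega(n^{5/4})$ bits.*

*Proof.* A graph that is both bipartite and co-bipartite is an induced subgraph of $2K_2$, $P_4$, or $C_4$. Among such graphs, the split ones are exactly the induced subgraphs of $P_4$. So if $F$ is not an induced subgraph of $P_4$, it lies outside one of the three classes. All graphs in that class are then $F$-free, and Theorem 1 applies.

In the remaining case both inputs are cographs, and standard fingerprinting suffices. A labeled cograph is described by its cotree [8], and hence by one of $k=2^{O(n\log n)}$ bit strings. Choose $\ell=O(n\log n)$ with $2^\ell\ge12n^2k$, a prime $p$ with $2^\ell<p<2^{\ell+1}$, and a random integer $0\le r<2^\ell$. For each input graph, maintain
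$$\sum_{\{u,v\}\in E,\ u<v}r^{un+v}\pmod p.$$

Different graphs give different polynomials in $r$, of degree at most $2n^2$. With probability at least $2/3$, neither input shares its value with another cograph. After the pass, recover both inputs by enumerating cotrees, and try all bijections. This takes $O(n\log n)$ bits. □

## 6 Conclusion

We showed that Graph Isomorphism has no one-pass semi-streaming algorithm. Together with [7], its randomized one-pass space complexity lies between $\Omega(n^{5/4})$ and $O(n^{3/2}\log n)$, with or without deletions.

Closing this gap remains open. Our exponent comes from the requirement $b=O(\sqrt N)$ in Lemma 6. If many more cells of a query row are hidden, Bob can read $x_j$ from the imbalance of the remaining cells, so a larger bound would require different instances. Our argument also leaves open whether a few additional passes bring the space down to $n\,\mathrm{polylog}(n)$.

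## A Proof of Lemma 5

*Proof.* Let $f_0$ be the density of $(a,a')$ with respect to the uniform law, so that $\log f_0(a,a')$ has expectation $\kappa$. Its negative part has expectation at most $1$, because $u\log(1/u)<1$ on $(0,1]$. By Markov's inequality, the event $f_0(a,a')>2^\Delta$ has probability at most $(\kappa+1)/\Delta$.

Let $f$ agree with $f_0$ outside this event and vanish on it. Then $0\le f\le2^\Delta$ and $\|f\|_1\le1$, where norms refer to the uniform law. The discarded mass contributes at most $(\kappa+1)/\Delta$ to the distance.

Write $\hat f(S,S')$ for the Fourier coefficients of $f$, where $S,S'\subseteq[b]$. The image of $f$ under $(a,a')\mapsto z^\tau$ has coefficients $\hat f(S,\tau S)$. Translation by $\mathbf 1$ negates those with $|S|$ odd and fixes the others. By Cauchy–Schwarz and Parseval, the remaining contribution to the distance is at most
$$\Big(\sum_{|S|\text{ odd}}\hat f(S,\tau S)^2\Big)^{1/2}.$$
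Its expectation over $\tau$ is at most $\sqrt E$, where
$$E=\sum_{\ell\text{ odd}}\frac{W_\ell}{\binom b\ell},\qquad W_\ell=\sum_{|S|=|S'|=\ell}\hat f(S,S')^2.$$

The Bonami–Beckner inequality (see [14, Chapter 9]) states that, for every real function $f$ on the cube and $0\le\theta\le1$,
$$\sum_{S,S'}\theta^{|S|+|S'|}\hat f(S,S')^2\le\|f\|_{1+\theta}^2.$$
In our case the right-hand side is at most $4^{\Delta\theta}$. Put $\eta=4\Delta^2/b\le1/2$.

For $1\le\ell\le\Delta$, the choice $\theta=\ell/\Delta$ gives $W_\ell\le(2\Delta/\ell)^{2\ell}$. Since $\binom b\ell\ge(b/\ell)^\ell$, we get $W_\ell/\binom b\ell\le\eta^\ell$. These levels contribute at most $2\eta$ to $E$.

By Parseval, the levels $\Delta<\ell\le b/2$ contribute at most
$$\frac{\|f\|_2^2}{\binom b\Delta}\le\Big(\frac{2\Delta}{b}\Big)^\Delta\le\eta.$$

Finally, multiplying $f$ by the parity character of all $2b$ coordinates preserves $|f|$ and exchanges $W_\ell$ with $W_{b-\ell}$. As $b$ is even, level $b$ does not occur in $E$. The same estimates therefore bound the levels above $b/2$ by $3\eta$.

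Hence $E\le6\eta=24\Delta^2/b$, and $\sqrt E\le5\Delta/\sqrt b$. □
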